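\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\ADS}{\mathrm{ADS}}

\begin{document}

\title{The Variance of HIP Estimators:\\ A Proof by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Historic Inverse Probability (HIP) estimators [Cohen 2013] recover neighborhood
cardinalities from all-distances sketches. Their main guarantee is a coefficient
of variation of at most $1/\sqrt{2(k-1)}$, where $k$ is the sketch parameter.

We derive this guarantee, with the exact variance, from one algebraic identity.
The square of the estimate is a sum over pairs of nodes, and every product in the
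sum has mean one. The proof uses no distribution of order statistics and no
martingale variance formula.

The same counting, applied to the nodes that the sketch omits, gives a short
proof that HIP is essentially optimal. The lower bound holds at every finite
cardinality and for all unbiased estimators, linear or not.
\end{abstract}

\section{Introduction}

Many questions about a node $v$ of a large graph depend on how many nodes lie
within a given distance of it. Answering them exactly for all $v$ is expensive.
The {\em All-Distances Sketch} (ADS) \cite{Cohen97,CK07} replaces the list of
distances from $v$ by a small random sample, in which near nodes are favored
over far ones. The HIP estimator of Cohen \cite{HIP} gives each sampled node the
inverse of its inclusion probability, conditioned on the random choices of the
closer nodes, and adds up these weights.

The main theorem on HIP \cite[Theorem 5.1]{HIP} concerns the bottom-$k$ ADS and a
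neighborhood of $n\geq k$ nodes. It bounds the Coefficient of Variation (CV) of
the estimate $\hat n$:
\begin{equation}\label{eq:main}
\frac{\sqrt{\var[\hat n]}}{n}\ \leq\
\frac{\sqrt{1-\frac{n+k(k-1)}{n^2}}}{\sqrt{2(k-1)}}\ \leq\
\frac{1}{\sqrt{2(k-1)}}\ .
\end{equation}

The proof in \cite{HIP} passes to exponential ranks and writes each inclusion
threshold $\tau_i$ as a sum of exponential variables. It compares this sum with
an Erlang variable, evaluates a Gamma integral, and combines the per-node bounds
using the sign of the covariances.

The simplest route we know of in the later literature has two stages. First, the
error is a martingale, as observed by Ting \cite{Ting14}, who found the estimator
independently for streams. This gives $\var[\hat n]=\sum_i\E[1/\tau_i]-n$; see
Pettie, Wang, and Yin \cite[Theorem 2]{PWY}. Second, one computes the inverse
moments $\E[1/\tau_i]$ and sums them. These moments come either from the Beta
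density or from the unbiasedness of the ordinary bottom-$k$ estimator. The latter
method is due to Daliri et al.\ \cite[Claim 4 and Section 3]{DFMSZ}, who used it
for priority sampling.

Our contributions, in the order in which they appear, are as follows.

\smallskip\noindent
{\bf Variance by counting pairs:}
In Section~\ref{sec:upper} we replace both stages by a single identity for
$\hat n^2$, valid outcome by outcome. Its expectation is found by counting terms.
The only probabilistic fact needed is that a uniform rank falls below a fixed $t$
with probability $t$. The expression in \eqref{eq:main} appears as the number of
pairs $\binom n2-\binom k2$, which also accounts for the factor $2$.

The ingredients have earlier sources. Lemma~\ref{lem:one} is the rank
conditioning of \cite{DLT,CK08} (see also \cite{DLRT,Ting22}), and counting the
ranks below a threshold is the idea of \cite{DFMSZ}. Our step is to make this
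count {\em inside} $\hat n^2$. There it turns each square into products of the
same kind as the cross terms, so that neither a variance decomposition nor a
moment of the threshold is needed. The exact variance can also be reached by the
two-stage route, so for this part we claim only the shorter proof.

\smallskip\noindent
{\bf Lower bound:}
The companion result \cite[Theorem 5.2]{HIP} states that unbiased, nonnegative,
linear estimators have CV at least $1/\sqrt{2k}$ to first order. Optimality
results in streaming models appear in \cite{Ting14,PWY}. In
Section~\ref{sec:lower} we show that every unbiased estimator has variance at
least $(n-k)(n-k-1)/(2k)$, for each of the three ADS flavors. We are not aware of
an earlier statement of this inequality. The proof is a covariance argument in
the style of Hammersley, Chapman, and Robbins \cite{Ham,CR}. Its counting step
resembles the sampling lemma of G\"artner and Welzl \cite{GW}.

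\smallskip\noindent
{\bf Non-uniform weights:}
The counting does not require identically distributed ranks. In
Section~\ref{sec:weights} we use it to prove the bound for weighted closeness
centralities, which is stated without proof in \cite[Section 9]{HIP}.

\section{All-distances sketches}\label{sec:ads}

Fix a node $v$, and number the nodes reachable from it $1,2,\ldots$ by increasing
distance $d_{vi}$. As in \cite{HIP}, ties in distance are broken in advance. A
neighborhood of $v$ is then a prefix $\{1,\ldots,n\}$ of this list.

The nodes receive independent {\em ranks} $r_i$, uniform on $(0,1)$. We disregard
the null event that two ranks are equal. The {\em threshold} $\tau_i$ is the
$k$th smallest of $r_1,\ldots,r_{i-1}$ when $i>k$, and is $1$ when $i\leq k$. The
{\em bottom-$k$ ADS} of $v$ lists the nodes $i$ with $r_i<\tau_i$, together with
their distances and ranks. It contains the $k$ smallest ranks of every prefix, so
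it determines the thresholds of its own entries.

We write $[\,\cdot\,]$ for an indicator, and $\E_j$ for the average over $r_j$
with all other ranks held fixed. If $t\in(0,1]$ does not depend on $r_j$, then
\begin{equation}\label{eq:unit}
\E_j\,\frac{[r_j<t]}{t}=1\ .
\end{equation}

\section{The HIP estimator}

The {\em adjusted weight} of node $i$ and the HIP estimate of $n$ are
\[
a_i=\frac{[r_i<\tau_i]}{\tau_i}\ ,\qquad \hat n=\sum_{i=1}^n a_i\ .
\]
The weight $a_i$ depends only on $r_1,\ldots,r_i$, and \eqref{eq:unit} gives
$\E_i\,a_i=1$. Hence $\hat n$ is unbiased. The first $k$ weights equal $1$, so
the estimate is exact when $n\leq k$.

\subsection{Variance for bottom-$k$ ADS}\label{sec:upper}

We take $k\geq2$, since \eqref{eq:main} is vacuous for $k=1$. A {\em pair} is a
tuple $(j,i)$ with $1\leq j<i\leq n$ and $i>k$. For each pair, we weigh node $j$
against the threshold of node $i$:
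\[
w_{ij}=\frac{[r_j<\tau_i]}{\tau_i}\ .
\]

\begin{lemma}\label{lem:one}
For every pair, $w_{ij}=[r_j<t]/t$, where $t$ does not depend on $r_j$. In
particular, $\E_j\,w_{ij}=1$.
\end{lemma}
\begin{proof}
Let $t$ be the $(k-1)$th smallest of $r_1,\ldots,r_{i-1}$ once $r_j$ is removed.
The conditions $r_j<t$ and $r_j<\tau_i$ both say that $r_j$ is among the $k-1$
smallest of $r_1,\ldots,r_{i-1}$. When they hold, $\tau_i=t$.
\end{proof}

\begin{theorem}\label{thm:main}
For $n\geq k\geq 2$, let $P=\binom n2-\binom k2$ be the number of pairs. Then
\[
\var[\hat n]=\frac{P}{k-1}-(n-k)=\frac{(n-k)(n-k+1)}{2(k-1)}\ ,
\]
and \eqref{eq:main} holds.
\end{theorem}
\begin{proof}
For $i>k$, exactly $k-1$ of $r_1,\ldots,r_{i-1}$ lie below $\tau_i$. Therefore
\begin{equation}\label{eq:square}
a_i^2=\frac{a_i}{\tau_i}=\frac{1}{k-1}\sum_{j<i}a_i\,w_{ij}\ .
\end{equation}
Expanding $\hat n^2=(k+a_{k+1}+\cdots+a_n)^2$ now gives
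\begin{equation}\label{eq:identity}
\hat n^2=k^2+\sum_{\text{pairs }(j,i)}
\Bigl(2\,a_i\,a_j+\frac{a_i\,w_{ij}}{k-1}\Bigr)\ .
\end{equation}
Each product $a_ia_j$ and $a_iw_{ij}$ has mean $1$. Indeed, its second factor
does not involve $r_i$, so $\E_i$ removes the first factor, and then $\E_j$
removes the second. Thus
\[
\E[\hat n^2]=k^2+2P+\frac{P}{k-1}=n^2-(n-k)+\frac{P}{k-1}\ ,
\]
which gives the stated variance. To obtain \eqref{eq:main}, drop the term
$-(n-k)$ and substitute $2P=n^2-n-k(k-1)$.
\end{proof}

This completes the proof of the main theorem. The same products also give the
variance for an arbitrary distance-based statistic.

\begin{corollary}
For any real numbers $g_1,\ldots,g_n$, the estimate $\sum_i g_ia_i$ of
$\sum_i g_i$ is unbiased and has variance $\sum_{i>k}g_i^2\,(i-k)/(k-1)$.
\end{corollary}
\begin{proof}
We have $\E[a_ia_j]=1$ for $i\neq j$, so the weights are uncorrelated. For $i>k$,
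\eqref{eq:square} gives $\E[a_i^2]=(i-1)/(k-1)$.
\end{proof}

\subsection{Lower bound on variance}\label{sec:lower}

Here $k\geq1$, and we treat the three ADS flavors together. Each is built on a
{\em MinHash sketch} $S(A)$ of a set $A$ of nodes.
\begin{itemize}
\item {\em Bottom-$k$} keeps the $k$ nodes of smallest rank.
\item {\em $k$-mins} gives each node $k$ independent ranks and keeps the
minimizer of each coordinate.
\item {\em $k$-partition} also gives each node a uniformly random bucket out of
$k$ and keeps the minimizer of each nonempty bucket.
\end{itemize}
We let $r_i$ denote all the random data of node $i$, which the sketch stores with
the node. The ADS includes node $i$ when $i\in S(\{1,\ldots,i\})$. All three
flavors have the following properties, for $j\notin A$.
\begin{itemize}
\item[(a)] $S(A)$ has at most $k$ nodes.
\item[(b)] $S(A\cup\{j\})$ is determined by $S(A)$, $j$, and $r_j$. It equals
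$S(A)$ unless it contains $j$.
\end{itemize}
By (b), deleting a node that the ADS omits changes no later sketch, and so leaves
the whole ADS unchanged.

An {\em input} is a list of nodes with their distances from $v$. Any such list is
realized by a weighted star centered at $v$. For a fixed query distance $d$, an
{\em estimator} is a measurable function $f$ of the ADS. It may use the
identities, distances, and ranks of all entries, but not the ranks of omitted
nodes. It is {\em unbiased} if, on every input, its mean is the number of nodes
within distance $d$. Sums of unbiased adjusted weights are a special case.

We now assign inverse-probability weights to omissions. Let $q(A)$ be the
probability, given $S(A)$, that a new node fails to enter the sketch. When
$|A|\geq k$ we have $q(A)>0$ almost surely, and for $j\notin A$ we set
\[
b(j,A)=\frac{[\,j\notin S(A\cup\{j\})\,]}{q(A)}\ ,\qquad\text{so that}\quad
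\E_j\,b(j,A)=1\ .
\]

\begin{lemma}\label{lem:omit}
If $|A|=m>k$, then $\E[1/q(A)]\leq m/(m-k)$.
\end{lemma}
\begin{proof}
By (a), at least $m-k$ nodes $j\in A$ lie outside $S(A)$. By (b), each of them
has $S(A\setminus\{j\})=S(A)$, and hence $b(j,A\setminus\{j\})=1/q(A)$. So
\[
\frac{m-k}{q(A)}\leq\sum_{j\in A}b(j,A\setminus\{j\})\ ,
\]
and the right side has mean $m$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $f$ be an unbiased estimator for any of the three flavors. On every input
with $n\geq k+2$ nodes within distance $d$,
\[
\var[f]\geq\frac{(n-k)(n-k-1)}{2k}\ .
\]
\end{theorem}
\begin{proof}
We may assume that $\var[f]$ is finite. For $k+2\leq i\leq n$, put
$A_i=\{1,\ldots,i-1\}$ and $b_i=b(i,A_i)$. Since $b_i$ depends only on
$r_1,\ldots,r_i$ and $\E_i\,b_i=1$, the $b_i$ are uncorrelated. By
Lemma~\ref{lem:omit},
\[
\var[b_i]=\E[1/q(A_i)]-1\leq\frac{k}{i-k-1}\ .
\]

Let $f_i$ be the estimate on the input with node $i$ deleted and all other ranks
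kept. It does not involve $r_i$, and its mean is $n-1$. Whenever $b_i\neq0$ the
two inputs have the same ADS, so $fb_i=f_ib_i$. Averaging over $r_i$ first gives
$\E[fb_i]=\E[f_i]=n-1$. That is, $\cov[f,b_i]=-1$.

Now set
\[
Z=\sum_{i=k+2}^n(i-k-1)\,b_i\ ,\qquad
M=\sum_{i=k+2}^n(i-k-1)=\binom{n-k}{2}\ .
\]
Then $\cov[f,Z]=-M$ and $\var[Z]\leq kM$. The Cauchy--Schwarz inequality yields
$M^2\leq kM\,\var[f]$, which is the claim.
\end{proof}

As $n/k\to\infty$, the resulting bound on the CV is $(1-o(1))/\sqrt{2k}$. For
$k\geq 2$, Theorems~\ref{thm:main} and~\ref{thm:lower} show that on every input
with $n\geq k+2$, bottom-$k$ HIP is within a factor
$\frac{k}{k-1}\cdot\frac{n-k+1}{n-k-1}$ of the least variance that an unbiased
estimator can have.

\section{Extension: Non-uniform node weights}\label{sec:weights}

We return to the bottom-$k$ ADS with $k\geq2$. Suppose that node $i$ has weight
$\beta_i>0$, and that $\alpha_1\geq\cdots\geq\alpha_n\geq0$ are the values of a
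decay kernel at the distances $d_{vi}$. We wish to estimate the closeness
centrality $C=\sum_i\alpha_i\beta_i$. The ranks are positive and independent,
with continuous distribution functions $F_i$ that satisfy
\begin{equation}\label{eq:F}
\frac{\beta_it}{1+\beta_it}\leq F_i(t)\leq\beta_it\qquad(t>0)\ .
\end{equation}
This holds for exponential ranks, $F_i(t)=1-e^{-\beta_it}$, and for priority
ranks, $F_i(t)=\min\{1,\beta_it\}$. The first $k$ nodes are always included and
have $a_i=1$. For $i>k$, the adjusted weight is $a_i=[r_i<\tau_i]/F_i(\tau_i)$.

\begin{theorem}
The estimate $\hat C=\sum_i\alpha_i\beta_ia_i$ is unbiased and satisfies
$\var[\hat C]\leq C^2/(2(k-1))$.
\end{theorem}
\begin{proof}
Again $\E_i\,a_i=1$, so the weights have mean one and are uncorrelated. The
identity $w_{ij}=[r_j<t]/t$ of Lemma~\ref{lem:one} does not depend on how the
ranks are distributed. It gives $\E_j\,w_{ij}=F_j(t)/t\leq\beta_j$. For $i>k$,
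the left inequality in \eqref{eq:F} and the count of ranks below $\tau_i$ give
\[
\var[a_i]=\E\Bigl[\frac1{F_i(\tau_i)}-1\Bigr]
\leq\E\Bigl[\frac1{\beta_i\tau_i}\Bigr]
=\frac{\sum_{j<i}\E[w_{ij}]}{(k-1)\beta_i}
\leq\frac{\sum_{j<i}\beta_j}{(k-1)\beta_i}\ .
\]
Since $\alpha_i\leq\alpha_j$ for $j<i$, we conclude that
\[
\var[\hat C]\leq\frac1{k-1}\sum_{j<i\leq n}(\alpha_i\beta_i)(\alpha_j\beta_j)
\leq\frac{C^2}{2(k-1)}\ .\qedhere
\]
\end{proof}

\subsection*{Conclusion}

Exactly $k-1$ earlier ranks lie below a threshold, and this count determines the
variance of bottom-$k$ HIP. At most $k$ nodes lie in a MinHash sketch, and this
count shows that no unbiased estimator does much better. Our upper bounds, like
the theorem they reprove, are for bottom-$k$ sketches with full-precision ranks.
With rounded ranks the first count can fall short of $k-1$, and identity
\eqref{eq:identity} no longer applies as it stands.

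\end{document}
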